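\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\E}{{\sf E}}
\newcommand{\F}{{\sf F}}
\newcommand{\K}{{\sf K}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\cS}{{\cal S}}
\begin{document}

\title[Corner and cone free energies for the chromatic polynomial]{Corner and cone free energies of arbitrary angle for the chromatic polynomial on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the chromatic polynomial, including the constant factor, for fine subdivisions of an arbitrary triangulated surface. Such a graph is a triangular lattice with corners and cone points. We prove product formulae for the free energy of a corner of any angle $k\pi/3$, convex or re-entrant, and for that of an interior vertex of any degree $k$. They hold to all orders in $1/q$, and with exponentially small corrections when $|q|$ is large. The proof uses vertex operators to build a boundary condition for which finite cones and wedges are exactly solvable. As applications, we count the colourings of geodesic spheres and find how the free energies diverge as $q\to0$ and $q\to4$.
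\end{abstract}

\section{Introduction}

A proper $q$-colouring of a graph $G$ gives one of $q$ colours to every vertex, so that the two ends of each edge differ. The number of such colourings is the chromatic polynomial $P_G(q)$. On a large piece of a regular lattice, and for large $q$, its logarithm splits into a bulk term, a surface term and a constant that depends on the shape of the piece.

For the triangular lattice, Baxter \cite{Baxter86} found the bulk free energy by the Bethe Ansatz. Jacobsen \cite{Jacobsen} computed 40 terms of the large-$q$ series for a parallelogram, and from them conjectured product formulae for the surface free energy and for the sum of the four corner terms. Vernier and Jacobsen \cite{VJ} separated the angles $\pi/3$ and $2\pi/3$, again conjecturally, and compared the critical behaviour with the predictions of Cardy and Peschel \cite{CP}. Baxter has since studied corner free energies of the Ising model \cite{BaxterIsing} and of the self-dual Potts model \cite{BaxterPotts}. In the latter case he found that inversion relations leave their dependence on $q$ undetermined.

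These results concern flat convex domains. A general lattice polygon also has re-entrant corners, and a lattice drawn on a sphere must have vertices of degree other than six, which we call cone points. We know of no formula, even conjectural, for either kind of defect in the colouring problem.

In the present paper we solve the problem for all angles, all degrees and all topologies. The result is equation (\ref{main}). Each cone point contributes a Jacobi triple product, each corner contributes a double product, and one further factor depends on the Euler characteristic. For a parallelogram we recover the expressions of \cite{Jacobsen}, so the series computed there provide an independent check.

Our tools have several sources. The colouring problem is a spin-one vertex model of Izergin--Korepin type \cite{FendleyKrushkal,VJS}. The vertex operator form \cite{JM} of Baxter's corner transfer matrix method \cite{BaxterBook} was applied to that model in \cite{HYZ}, using the free fields of \cite{Jing}. Gaussian boundary states were introduced in \cite{JKKKM}, and constructed for its diagonal boundary conditions in \cite{YZ}. Cones were described by powers of corner transfer matrices in \cite{CC}, and a slit in the six-vertex model by an overlap of boundary states in \cite{Weston}. This approach usually assumes an identification of the states of an infinite lattice with a Fock space (see the discussion in \cite{FK26}). We make no such assumption. We use the vertex operators only as a boundary condition on a finite graph, and prove that the effect of this boundary condition is local.

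\section{Chromatic polynomial}

For a graph $G=(V,E)$, the Fortuin--Kasteleyn representation \cite{FK} reads
\begin{equation}
 P_G(q)=\sum_{A\subseteq E}(-1)^{|A|}q^{k(A)}\,, \label{FK}
\end{equation}
where $k(A)$ counts the components of $(V,A)$. We set
\begin{equation}
 q=2-x-x^{-1}\,,\qquad y=-x\,,\qquad r=x^{1/2}\,,\qquad s={\rm i}r\,,
\end{equation}
so that $s^2=y$ and $\sqrt q=s+s^{-1}$. Unless stated otherwise we work with formal Laurent series in $r$. The {\em order} of a series is its lowest power of $x$, and a sum converges when the orders of its terms tend to infinity. The series $\tilde P_G=y^{|V|}P_G$ has leading term $1$.

Let $\cS$ be a finite simplicial triangulation of a compact surface, possibly with boundary, and let $k_v$ be the number of triangles at a vertex $v$. Cutting every triangle into $L^2$ equal ones gives the graph $\cS_L$ that we wish to colour. It has $N_{\rm t}$ triangles and $N_{\rm b}$ boundary edges.

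\subsection{Large-$q$ expansion}

We shall use the following standard expansion twice. Give each connected vertex set $U$ a weight $\zeta(U)$ of positive order. Let $\Xi(U')$ be the sum of $\prod_i\zeta(U_i)$ over all families of disjoint connected subsets of $U'$. (In the second application they must also be non-adjacent.) M\"obius inversion gives
\begin{equation}
 \fl \log\Xi(V)=\sum_{U\subseteq V}\psi(U)\,,\qquad
 \psi(U)=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\log\Xi(U')\,. \label{cluster}
\end{equation}
Since $\Xi$ factorises over components, $\psi(U)=0$ unless $U$ is connected. Moreover, a monomial $\prod_i\zeta(U_i)$ cancels from $\psi(U)$ unless $\bigcup_iU_i=U$.

By (\ref{FK}), $q^{-|V|}P_G$ has this form, with $\zeta(U)$ zero on single vertices and of order at least $|U|-1\ge|U|/2$ otherwise. Hence $\psi(U)$ has order at least $|U|/2$, and it depends only on the subgraph induced on $U$.

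It follows that for each $\ell$ there are series $A$, $A'$, $a_k$, $b_k$ such that, for all $\cS$ and all $L\ge20\ell$,
\begin{equation}
 \fl \log\tilde P_{\cS_L}\equiv AN_{\rm t}+A'N_{\rm b}
 +\sum_{v\ {\rm interior}}a_{k_v}+\sum_{v\ {\rm boundary}}b_{k_v}
 \quad({\rm mod}\ x^{\ell/2})\,, \label{additive}
\end{equation}
where the sums run over the vertices of $\cS$. To see this, keep the sets with $|U|\le\ell$ and share each $\psi(U)$ equally among the vertices of $U$. The share of a vertex $v$, including $\log(yq)$, depends only on the ball of radius $\ell$ around it. Subtract from it $k_v/6$ times the share of a vertex of the infinite lattice; these subtractions add up to $AN_{\rm t}$. The remainders within distance $8\ell$ of a vertex of $\cS$ have a sum that depends only on the type of that vertex. All other non-zero remainders lie in rows within distance $2\ell$ of the boundary, and are constant along each row. Along a boundary edge of $\cS$ each row has $L+{\rm const}$ such vertices, and we divide the constant between the two ends. This proves (\ref{additive}).

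Applying (\ref{additive}) to both sides of $(\cS_2)_L=\cS_{2L}$, for a closed surface and for a triangle, shows that $a_6\equiv b_3\equiv0$.

\subsection{Height representation}

Let $G$ be a triangulated disc, with its boundary oriented. Assign integer heights $n_v$ to the vertices, differing by at most one along edges and equal to $0$ or $1$ on the boundary. An edge is {\em sloped} if its two heights differ. We claim that
\begin{equation}
 \fl \tilde P_G=(1+y)Z_G\,,\qquad
 Z_G=\sum_{n}y^{{\cal E}(n)}\prod_{\rm triangles}\tau\prod_{\rm boundary\ edges}\beta\,, \label{height}
\end{equation}
where ${\cal E}(n)=\sum_\sigma(-1)^{\dim\sigma}\max_{v\in\sigma}n_v$ is summed over all vertices, edges and triangles. The symmetric weight $\tau$, and the weight $\beta_{n'n}$ of a boundary step from $n$ to $n'$, are
\begin{eqnarray}
 \fl \tau(n,n,n)=1+x\,,\qquad\tau(n,n,n+1)=1\,,\qquad\tau(n,n+1,n+1)=x\,,\\
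 \fl \beta_{00}=\beta_{10}=1\,,\qquad\beta_{11}=x\,,\qquad\beta_{01}=x^2-x\,.
\end{eqnarray}

The derivation follows \cite{BKW}. The clusters of $A$ are bounded by $2k(A)+|A|-|V|$ loops. Thus (\ref{FK}) gives weight $\sqrt q$ to each loop and each vertex, and $-1/\sqrt q$ to each edge of $A$. Give heights $h$ to the regions between loops, with $h=0$ outside and jumps $\pm\frac12$, and let a loop weigh $y^{h_{\rm in}-h_{\rm out}}=s^{\pm1}$. The total exponent of $y$ is the sum over regions of $h$ times the Euler characteristic. Each vertex and triangle therefore receives a factor $y^h$, and an edge $vv'$ between faces $f,f'$ receives in total
\[
 \delta_{h_f,h_{f'}}\,y^{-h_f}-q^{-1/2}\,\delta_{h_v,h_{v'}}\,y^{-h_v}\,.
\]
On a sloped edge $h_f=h_{f'}$ is forced. If $h_v=h_{v'}=m$, the expression factorises as $q^{-1/2}y^{-m}\xi(h_f-m)\xi(h_{f'}-m)$, with $\xi(\frac12)=s^{-1}$ and $\xi(-\frac12)=-s$.

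We can now sum over the height of each triangle. For vertex heights $(m,m,m)$, $(m,m,m+1)$ and $(m,m,m-1)$ the sums are $y^m(y^{-1}-y)$, $y^m$ and $-y^m$. Put $n=h+\frac12$ and extract $y^{{\cal E}(n)}$. A vertex is left with $(1+y)/y$ and an edge with $y/(1+y)$. A sloped edge has an extra factor $1+y$, which we split equally between its two sides. A triangle then weighs $s^{-3}(1+y)\tau$. A boundary edge weighs $s^{-1}$ times $1$, $x$ or $\sqrt{x^2-x}$, for heights $00$, $11$ or unequal. The boundary has as many ascents as descents, so these last weights may be replaced by $\beta$. By Euler's relation the constants multiply to $(1+y)y^{-|V|}$, which proves (\ref{height}).

\section{Transfer matrix formalism}

We now embed the $2\times2$ matrix $\beta$ in an infinite matrix $\Psi$, chosen so that boundary vertices can be summed out exactly, one at a time. We then compare the two boundary conditions.

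\subsection{Single-edge transfer matrices}

Let ${\cal H}=\bigoplus_{n\in\mathbb Z}{\cal H}_n$, where each ${\cal H}_n$ is a copy of the space of symmetric functions $f[X]$, with the Schur functions $|n,\rho\rangle$ as a basis. We allow infinite linear combinations, and operator identities refer to matrix elements. The grading
\begin{equation}
 D=|\rho|+n(n-1)/2
\end{equation}
has finite-dimensional eigenspaces.

We use plethystic notation: $p_j[Y]$ is obtained from $Y$ by replacing $X$ by the power sum $p_j$ and raising the variables $r,x,z,u,\ldots$ to the $j$th power. We write $\Exp[Y]=\exp\sum_{j\ge1}p_j[Y]/j$, so that $\Exp[-t]=1-t$. With $\mu=\mu(x)=1-x+x^2$, define for $f\in{\cal H}_n$
\begin{eqnarray}
 \phi(z)f=z^n\,\Exp[xzX/\mu]\,f[X-x/z]\ \in{\cal H}_{n+1}\,,\nonumber\\
 \F(u)f=u^{1-n}\,\Exp[-uX]\,f[X+\mu/u]\ \in{\cal H}_{n-1}\,,\label{fields}\\
 \E(z)f=(-z)^n\,\Exp[zX/x]\,f[X-\mu/(xz)]\ \in{\cal H}_{n+1}\,.\nonumber
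\end{eqnarray}
These are a version of the free fields of \cite{HYZ,Jing}; we derive all the properties that we need. The constant terms $\E$ and $\F$ of $\E(z)$ and $\F(u)$ commute with $D$. Also $\phi(z)=z^D\phi z^{-D}$, where an omitted argument means $z=1$.

Normal ordering gives $\E(u)\phi(z)=\phi(z)\E(u)$ and, with $t=u/z$,
\[
 \fl [\E(z),\F(u)]f=\frac{(-1)^{n-1}t^{-n}}{1+x}\sum_{j\in\mathbb Z}(x^j+x^{1-j})t^j\,
 \Exp\Big[\Big(\frac zx-u\Big)X\Big]f\Big[X+\frac\mu u-\frac{\mu}{xz}\Big].
\]
The two delta functions set $t=x^{-1}$ and $t=x$, where the creation part and the annihilation part respectively disappear. Taking constant terms yields $[\E,\F]=(\K-\K^{-1})/(s-s^{-1})$, with $\K=s^{2n-1}$. Each eigenspace of $D$ is thus a finite-dimensional $U_s(sl_2)$ module, and so is the space of maps between two eigenspaces. On a map $T$ that raises $n$ by $a$, the generator $\F$ acts as
\[
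 \fl \ad T=\F T-y^aT\F\,,\qquad\mbox{so that}\qquad\ad(TT')=(\ad T)T'+y^aT\,\ad T'\,.
\]
Since $\phi$ commutes with $\E$, it is a highest-weight vector of spin one, and ${\rm ad}^3\phi=0$. We set
\begin{equation}
 \fl \Phi_1=\phi\,,\qquad\Phi_0=\ad\Phi_1=\F\phi+x\phi\F\,,\qquad\Phi_{-1}=\ad\Phi_0=\F\Phi_0-\Phi_0\F\,.
\end{equation}

The single-edge transfer matrix is $\Psi=\Psi_1+\Psi_0+\Psi_{-1}$, with
\begin{equation}
 \Psi_1=\Phi_1\,,\qquad\Psi_0=\Phi_0\,,\qquad\Psi_{-1}=x\Phi_{-1}\,.
\end{equation}
The states with $D=0$ are $|0,\emptyset\rangle=\F|1,\emptyset\rangle$ and $|1,\emptyset\rangle$, and between them the matrix of $\Psi$ is exactly $\beta$.

The entries of $\F$ have non-negative order. A term of $\phi$ that removes $i$ boxes from $\rho$ and adds $j$ boxes has order at least $i+j$. Consequently
\begin{equation}
 {\rm order}\,\langle n',\rho'|\Phi_a|n,\rho\rangle\ge\max(0,|D'-D|-|n|-2)\,. \label{band}
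\end{equation}

\subsection{Bulk relations}

Consider a boundary vertex of height $c$ that lies in $i=0$, $1$ or $2$ triangles. Let its neighbours have heights $a$, or $a,b$, or $a,d,b$, in this order. The cells containing it contribute to $y^{\cal E}\prod\tau$ the factor $W_i$, where
\begin{eqnarray*}
 \fl W_0=y^{c-\max(a,c)}\,,\qquad W_1=y^{c-\max(a,c)-\max(b,c)+\max(a,b,c)}\,\tau(a,b,c)\,,\\
 \fl W_2=y^{c-\max(a,c)-\max(d,c)-\max(b,c)+\max(a,d,c)+\max(d,b,c)}\,\tau(a,d,c)\,\tau(d,b,c)\,.
\end{eqnarray*}
We shall prove that on ${\cal H}_a$, with sums over the admissible $c$,
\begin{eqnarray}
 \sum_cW_2\,\Psi_{b-c}\,x^D\,\Psi_{c-a}=\kappa_2\,x^D\,\Psi_{b-d}\,x^{-D}\,\Psi_{d-a}\,x^D\,,\label{R2}\\
 \sum_cW_1\,\Psi_{b-c}\,x^{2D}\,\Psi_{c-a}=\kappa_1\,x^D\,\Psi_{b-a}\,x^D\,,\label{R1}\\
 \sum_cW_0\,\Psi_{a-c}\,x^{3D}\,\Psi_{c-a}=\kappa_0\,x^{3D}\,.\label{R0}
\end{eqnarray}
In terms of $g(t)=\Exp[-x^2t/\mu]$ the constants are
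\begin{equation}
 \kappa_2=\frac{g(x)}{g(x^{-1})}\,,\qquad\kappa_1=\frac{g(x^2)}{1-x^2}\,,\qquad\kappa_0=\frac{\kappa_1^2}{\kappa_2}\,. \label{kappa}
\end{equation}

In a normal-ordered product we evaluate all powers $z^n$ and $u^{1-n}$ at the initial $n$. The contractions are then
\begin{eqnarray*}
 \fl \phi(z_1)\phi(z_2):\ z_1g(z_2/z_1)\,,\qquad\phi(z)\F(u):\ \frac1{z-xu}\,,\qquad\F(u)\phi(z):\ \frac1{u-xz}\,,\\
 \fl \F(u)\F(u'):\ \omega=\frac{(u-u')(u-x^2u')}{u-xu'}\,,
\end{eqnarray*}
each expanded in powers of $x$. The {\em kernel} of an operator is the function that multiplies the normal-ordered product before constant terms in $u,u'$ are taken. For $z_i=r^{\pm1}$ all expansions are series in $r$ whose coefficients are Laurent polynomials in $u,u'$, so kernels can be handled as rational functions. With $\pi(u,z)=(u-xz)(z-xu)$, the kernels of $\Phi_0(z)$ and $\Phi_{-1}(z)$ are
\[
 \frac{(1-x^2)z}{\pi(u,z)}\qquad\mbox{and}\qquad\frac{(1-x^2)z\,\omega\,[(1+x)z-xu-u']}{\pi(u,z)\,\pi(u',z)}\,.
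\]

Let the left factors below have argument $z_1$ and the right factors $z_2$, and define
\[
 \fl T_2=\Phi_1\Phi_1\,,\qquad T_1=\Phi_1\Phi_0+x\Phi_0\Phi_1\,,\qquad T_0=\Phi_1\Phi_{-1}-\Phi_0\Phi_0-x\Phi_{-1}\Phi_1\,.
\]
Put $\Pi(u)=\pi(u,z_1)\pi(u,z_2)$. The kernels of these operators are $z_1g(z_2/z_1)$ times
\[
 1\,,\qquad\frac{(1-x^2)\,u\,(z_2-x^2z_1)}{\Pi(u)}\,,\qquad\frac{(1-x^2)\,\omega\,Q}{\Pi(u)\Pi(u')}\,,
\]
respectively, where
\begin{eqnarray*}
 \fl Q=z_2[(1+x)z_2-xu-u'](u-xz_1)(u'-xz_1)-(1-x^2)z_1z_2(u'-xz_1)(z_2-xu)\\
 {}-xz_1[(1+x)z_1-xu-u'](z_2-xu)(z_2-xu')\\
 \fl \phantom{Q}=(z_2-x^3z_1)\,[(1+x)uu'(z_1+z_2)-(xu+u')(uu'+z_1z_2)]\\
 {}-(1-x)z_1z_2(u-xu')(u'-x^2u)\,.
\end{eqnarray*}
The last term times $\omega$ is antisymmetric in $u,u'$, and drops out of the constant term. Hence $T_2$, $T_1$, $T_0$ are symmetric in $z_1,z_2$, apart from $z_1g(z_2/z_1)$ and the respective factors $1$, $z_2-x^2z_1$, $z_2-x^3z_1$. This gives
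\begin{equation}
 \fl \lambda_j\,T_j(r^{-1},r)=\kappa_2\,T_j(r,r^{-1})\,,\qquad(\lambda_2,\lambda_1,\lambda_0)=(x,\ 1+x+x^2,\ 1+x^2)\,, \label{exchange}
\end{equation}
and the same relation for each ${\rm ad}^iT_j$.

The operator ${\rm ad}^iT_j$ is a combination of the products $\Psi_{b-c}\Psi_{c-a}$ with $b-a=j-i$. The following table gives its coefficients, up to a non-zero factor, next to the matrix $W_2$. Rows and columns are listed by increasing $d$ and $c$.
\[
 \fl \begin{array}{c|c|c|c|c}
 b-a&W_2&j=2&j=1&j=0\\ \hline
 \pm2&x&1&&\\
 \pm1&\left(\begin{array}{cc}1+x&x\\x&x+x^2\end{array}\right)&(-x,1)&(1,x)&\\
 0&\left(\begin{array}{ccc}1&x^2&0\\-x&(1+x)^2&1\\0&-x&x^2\end{array}\right)&(x^2,x-x^2,1)&(-1,1+x,1)&(-1,x,x)
 \end{array}
\]
In each line the vectors form a basis of left eigenvectors of $W_2$, with eigenvalues $\lambda_j$. So (\ref{exchange}) implies (\ref{R2}).

For (\ref{R1}) take $(z_1,z_2)=(x^{-1},x)$ and keep the two terms of $T_1$ apart. Their kernels add up to
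\[
 \frac{(1-x^2)\,g(x^2)}{(1-x^2u)(u-x^2)}\Big(\sum_{j\ge0}u^j+\sum_{j<0}u^j\Big)\,,
\]
which sets $u=1$. Because $1+x^2-\mu=x$, the normal-ordered product of $\phi(x^{-1})$, $\phi(x)$ and $\F(1)$ is $\phi$. Therefore $T_1(x^{-1},x)=\kappa_1\phi$. The sums $\sum_cW_1\Psi_{b-c}\Psi_{c-a}$ for $b-a=1,0,-1$ are exactly $T_1$, $\ad T_1$ and $x\,{\rm ad}^2T_1$, and (\ref{R1}) follows.

To obtain (\ref{R0}), take two triangles with heights $(d,a,c)$ and $(d,c,b)$. Sum $\Psi_{b-c}x^D\Psi_{c-a}x^{2D}\Psi_{a-d}$ over $a$ and $c$, with the weights of all cells containing these two vertices. Using (\ref{R1}) twice gives $\kappa_1^2x^D\Psi_{b-d}x^{2D}$. Using (\ref{R2}) instead gives $\kappa_2x^D\Psi_{b-d}x^{-D}R$, where $R$ is the left-hand side of (\ref{R0}). Both sums converge by (\ref{band}). For $b=d+1$ we find that $\phi$ annihilates each column of $x^{-D}(R-\kappa_0x^{3D})$. By (\ref{band}) the orders of the entries of such a column are bounded below. Modulo $x$, the operator $\phi$ is the injective map $|n,\rho\rangle\mapsto|n+1,\rho\rangle$, so the column vanishes.

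\subsection{Boundary relations}

Where an edge of weight $\beta$ meets an edge of weight $\Psi$ we need a boundary state. With $\gamma(x)=x^2+x-1$, let
\begin{equation}
 B=\exp\sum_{j\ge1}\frac1{2j}\left(-\frac{p_j^2}{\mu(x^j)}+\frac{\gamma(x^j)\,p_{2j}}{\mu(x^{2j})}\right)\ \in{\cal H}_1\,.
\end{equation}
It satisfies $B[X+Y]=B[X]B[Y]\,\Exp[-XY/\mu]$, and
\begin{eqnarray*}
 \fl B[\mu/u]=\frac{1-u^{-2}}{1-xu^{-2}}\,,\qquad B[-\mu/(xz)]=1-z^{-2}\,,\qquad B[-x/z]=h(z^{-2})\,,\\
 \fl \mbox{where}\quad h(t)=\Exp\left[-\frac{x^3+x^8-x^{11}-x^{12}}{1-x^{12}}\,t\right].
\end{eqnarray*}
In particular $\E(z)B=(z^{-1}-z)\,\Exp[(z+z^{-1})X/x]B$ has no constant term. Thus $B$ is a highest-weight vector of spin one half, and $\F^2B=0$. We write $B_1=B$, $B_0=\F B$ and ${\cal B}=B_0+B_1$.

Pair ${\cal H}_n$ with ${\cal H}_{1-n}$ by the symmetric bilinear form for which $\langle1,1\rangle=1$ and the transpose of $p_j$ is $-j\mu(x^j)\,\partial/\partial p_j$. By (\ref{fields}), transposition fixes $D$ and $\F$, and sends $\phi(z)$ to $\phi(z^{-1})$.

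We shall prove that for $a\in\{0,1\}$ and $f\in{\cal H}_a$,
\begin{eqnarray}
 \sum_{c=0,1}W_1\,\beta_{ca}\,\Psi_{b-c}\,r^DB_c=\nu_1\,x^D\,\Psi_{b-a}\,r^{-D}B_a\,,\label{B1}\\
 \sum_{c=0,1}W_0\,\beta_{ac}\,\langle{\cal B},r^{3D}\Psi_{c-a}f\rangle=\nu_0\,\langle{\cal B},r^{3D}f\rangle\,,\label{B0}
\end{eqnarray}
with
\begin{equation}
 \nu_1=\frac{h(x)}{h(x^{-1})}\,,\qquad\nu_0=\frac{(1-x)\,h(x^3)}{(1-x^2)(1-x^3)}\,. \label{nu}
\end{equation}

First, $\phi(z)B=zh(z^{-2})\,\Exp[x(z+z^{-1})X/\mu]B$. Next, consider
\[
 \Upsilon(z)=x\Phi_0(z)B_1+(1-x)\Phi_1(z)B_0=[x\F\phi(z)+\mu\phi(z)\F]B\,.
\]
It is the constant term in $u$ of
\begin{eqnarray}
 \fl h(z^{-2})\,\Gamma(u)\,\Exp\big[\big(x(z+z^{-1})/\mu-u-u^{-1}\big)X\big]B\,,\label{Ups}\\
 \fl \Gamma(u)=\frac{(1-x)(1+x^2z/u)(1-u^{-2})}{(1-xz/u)(1-xu/z)(1-x/(zu))(1-xu^{-2})}\,.\nonumber
\end{eqnarray}
We may symmetrise $\Gamma$ under $u\to u^{-1}$, and
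\[
 \fl \Gamma(u)+\Gamma(u^{-1})=\frac{(1-x^2)(1-x^3z^2)(1-u^2)(1-u^{-2})}{\prod_\pm(1-xzu^{\pm1})(1-xu^{\pm1}/z)(1-xu^{\pm2})}\,.
\]
Apart from the factor $h(z^{-2})(1-x^3z^2)$, the vector $\Upsilon(z)$ is therefore invariant under $z\to z^{-1}$. We conclude that
\begin{equation}
 x\,\phi(r^{-1})B=\nu_1\phi(r)B\,,\qquad(1+x^2)\,\Upsilon(r^{-1})=\nu_1\Upsilon(r)\,. \label{reflect}
\end{equation}
Apply powers of $\F$ to these equations. The resulting combinations of the vectors $\Psi_{b-c}B_c$ are listed below, next to the matrix $W_1\beta_{ca}$ with rows $a$ and columns $c$.
\[
 \begin{array}{c|c|c|c}
 b&W_1\beta_{ca}&\F^i\phi B&\F^i\Upsilon\\ \hline
 2,\,-1&x&1&\\
 1&\left(\begin{array}{cc}1&x\\x-x^2&x+x^2\end{array}\right)&(-x,1)&(1-x,x)\\
 0&\left(\begin{array}{cc}1+x&1\\x^2-x&x^2\end{array}\right)&(x-x^2,1)&(1,1)
 \end{array}
\]
They are again bases of left eigenvectors, with eigenvalues $x$ and $1+x^2$. So (\ref{reflect}) implies (\ref{B1}).

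At $z=r^{-3}$ we have instead
\[
 \Gamma(u)=\frac{1-x}{(1-r^5u)(1-r^5/u)}\Big(1+\sum_{j\ge1}(r^j+r^{-j})u^{-j}\Big)\,.
\]
Taking the constant term against the last bracket evaluates a function invariant under $u\to u^{-1}$ at $u=r$. There the exponential in (\ref{Ups}) equals $1$, so $\Upsilon(r^{-3})=\nu_0B$. The transposed equation is
\[
 \langle B,[\mu\F\phi(r^3)+x\phi(r^3)\F]f'\rangle=\nu_0\langle B,f'\rangle\,.
\]
With $f'=r^{3D}f$ this is (\ref{B0}) for $a=0$. With $f'=\F r^{3D}f$, and using $\F^2B=0$, it is (\ref{B0}) for $a=1$.

\subsection{Cones and wedges}

Arrange $k$ triangles around a common apex and subdivide them $L$-fold. We obtain a {\em cone} if the fan is closed ($k\ge3$) and a {\em wedge} if it is open ($k\ge1$). The $k$ sides opposite to the apex form the {\em outer path}.

Define $Z^\Psi$ by modifying $Z_G$ along this path. Each outer vertex now carries a basis state $|n_v,\rho_v\rangle$, with unrestricted height, and each outer edge carries a matrix element of $\Psi$. Each outer vertex also receives a factor $x^{e_vD}$ with $e_v=m_v-3$. Here $m_v$ counts the triangles at $v$ in the infinite cone or wedge that are missing from the graph. At the two ends of the path in a wedge we take $e_v=m_v-\frac32$ instead. We contract the first end with ${\cal B}$ and the last with $\langle{\cal B},\cdot\rangle$. Initially $e_v$ equals $1$ at the bends, $\frac12$ at the ends and $0$ elsewhere. Restricting all outer states to $D=0$ gives back $Z_G$.

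Each of the relations (\ref{R2})--(\ref{R0}), (\ref{B1}) and (\ref{B0}) removes one outer vertex, with the cells containing it, and updates the exponents $e_v$ correctly. We remove the outer vertices in order along the path.
\begin{enumerate}
\item In a wedge we use (\ref{B1}) at the first end, (\ref{R1}) at the $k-1$ bends, (\ref{B0}) at the last end, and (\ref{R2}) at the other $k(L-1)$ vertices.
\item In a cone with $L\ge2$ we start at a bend. We use (\ref{R1}) at the other $k-1$ bends and at the last vertex, and (\ref{R2}) at the remaining $k(L-1)$ vertices. For $L=1$ we use (\ref{R2}) once, (\ref{R1}) $k-2$ times and (\ref{R0}) once, which gives the factor $\kappa_1^k$.
\end{enumerate}
Either procedure lowers $L$ by one. In the end only the apex remains, with weight $y^nx^{kD}$.

All the intermediate sums converge. By (\ref{band}), the order of a term is at least $\sum_ve_vD_v+\sum|D_v-D_{v'}|-O(1+\max_v\sqrt{D_v})$, where the second sum runs over outer edges. At most one exponent is negative. It equals $-1$ or $-\frac12$ and is followed by an exponent of at least $1$, so it is absorbed using $-D_v+D_{v'}+|D_v-D_{v'}|\ge0$. Every outer vertex is still joined by the remaining edge terms to a vertex of positive exponent. The order therefore tends to infinity with $\max_vD_v$.

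Put $w=x^k$ and $\Lambda_L=\kappa_2^{L(L-1)/2}\kappa_1^L$. We have shown that, for every $L$,
\begin{equation}
 \fl Z^\Psi_{\rm cone}=(1+y)\,\Lambda_L^k\,I_k\,,\qquad
 Z^\Psi_{\rm wedge}=(1+y)\,\Lambda_L^k\,(\nu_0\nu_1/\kappa_1)^L\,J_k\,, \label{exact}
\end{equation}
where $(1+y)I_k={\rm Tr}(y^nw^D)$ and $J_k=\langle B,w^D\F B\rangle$. Jacobi's triple product identity gives
\begin{equation}
 I_k=\prod_{j=1}^\infty(1-x^{jk-1})(1-x^{jk+1})\,. \label{Ik}
\end{equation}

To compute $J_k$, let $G_\alpha=\exp(-p_j^2/(2j\mu(x^j))+\alpha p_j/j)$, for one value of $j$. Mehler's formula reads
\[
 \fl \langle G_\alpha,w^DG_{\alpha'}\rangle=(1-w^{2j})^{-1/2}
 \exp\left(-\frac{\mu(x^j)}{j}\,\frac{\alpha\alpha'w^j+\frac12(\alpha^2+\alpha'^2)w^{2j}}{1-w^{2j}}\right).
\]
Since $\F(u)B=B[\mu/u]\,\Exp[-(u+u^{-1})X]B$, we need it for $\alpha'=\alpha-u^j-u^{-j}$. Multiplying over $j$, with $p=w^2$ and the usual notation for $p$-shifted factorials, we get
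\[
 \fl \langle B,w^D\F(u)B\rangle=\Exp\left[\frac p{1-p}\left(\frac12-\frac{\gamma(x)^2}{2\mu(x^2)}-\mu(x)\right)\right]
 \frac{(u^{-2},pu^2;p)_\infty}{(xu^{-2},xpu^2;p)_\infty}\,.
\]
Now apply Ramanujan's sum \cite{GR},
\[
 \fl \sum_{j\in\mathbb Z}\frac{(a;p)_j}{(b;p)_j}z^j=\frac{(p,b/a,az,p/(az);p)_\infty}{(b,p/a,z,b/(az);p)_\infty}\qquad(|b/a|<|z|<1)\,,
\]
with $a=x^{-1}$, $b=xp$ and $z=xpu^2$. It shows that the constant term of the $u$-dependent factor is $(xp,xp;p)_\infty/(p,x^2p;p)_\infty=\Exp[(1-x)^2p/(1-p)]$. Adding the exponents leaves
\begin{equation}
 J_k=\Exp\left[-\frac{x^{2k+5}}{(1-x^2+x^4)(1-x^{2k})}\right]. \label{Jk}
\end{equation}

\subsection{Locality of the boundary condition}

It remains to compare $Z^\Psi$ with $Z_G$ on a cone or wedge. Call a vertex {\em excited} if $n_v\ne0$, or if it is an outer vertex with $\rho_v\ne\emptyset$. Let ${\cal N}$ be the number of sloped edges plus the number of excited outer vertices. We first prove that every configuration in $Z^\Psi$ satisfies
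\begin{equation}
 {\rm order}\ge\epsilon_k\,{\cal N}\,, \label{peierls}
\end{equation}
with $\epsilon_k>0$ independent of $L$.

We begin with the sloped edges. At level $j$, call a vertex high if $n_v\ge j$ and low otherwise. The level lines separating high from low vertices are disjoint loops and arcs. The arcs cut the disc into pieces, of which $H_j$ are high along their boundary. Let $l_j^+$ and $l_j^-$ count the loops whose inner side is high and low, respectively. For a line $C$, let $N_C$ count the triangles on it that have two high vertices; each has weight $x$. Each arc also has one descending boundary edge, which carries an explicit factor $x$ in $\Psi_{-1}$ or $\beta_{01}$.

Now ${\cal E}(n)=\sum_j({\bf 1}_{j\ge1}-\chi_j)$, where $\chi_j$ is the Euler characteristic of the low region. This equals the number of low pieces plus $l_j^--l_j^+$, and there is one more piece than there are arcs. Level $j$ therefore contributes to the order
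\begin{equation}
 (H_j-{\bf 1}_{j\le0})+l_j^+-l_j^-+\sum_CN_C\,. \label{level}
\end{equation}
We show that each line can be allotted at least $(N_C+1)/2$. For loops with high inner side, and for arcs with $N_C\ge1$, this is clear. A loop with low inner side has $N_C\ge3$, since its high vertices form a closed walk of length $N_C$ around a low vertex. Hence $N_C-1\ge(N_C+1)/2$.

An arc with $N_C=0$ cuts off a high piece containing a single vertex. The bracket in (\ref{level}) is thus at least half the number of such arcs, unless $j\le0$ and at most one boundary vertex is high. In that exceptional case it suffices to add $2$ to the bracket. A wedge has no exceptional level, because its radial sides have heights $0$ and $1$. If a cone has $m$ exceptional levels, then all boundary vertices but one have $n_v\le-m$, and so $D_v\ge m$. The factors $x^D$ at two of its bends supply the missing $2m$.

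Let $o_1$ be the total order of the matrix elements of the $\Phi_a$ on the outer edges. Let $o_2$ be the order of the two factors $r^D$ at the ends of a wedge, and zero for a cone. We have obtained
\begin{equation}
 {\rm order}\ge\frac12\sum_C(N_C+1)+o_1+o_2\,, \label{budget}
\end{equation}
where the sum runs over the lines of all levels. A line crosses at most $\Delta(N_C+1)$ edges, where $\Delta$ is the maximum degree. This accounts for the sloped edges in (\ref{peierls}).

For the excited outer vertices we use fermions. Encode $|n,\rho\rangle$ by the set $\Omega=\{\rho_i-i+n:i\ge1\}$, and let $\Omega^*$ be its symmetric difference with the negative integers. Put $M=\sum_{j\in\Omega^*}j$. Then $|M|\le D$, since $D=\sum_{j\in\Omega^*}|j|$. Adding or removing a box changes $M$ by at most one. The shift $\Omega\to\Omega+1$ raises $M$ by $|\Omega^*|$.

By the boson--fermion correspondence \cite{MJD}, the coefficient of $u^i$ in the operator $f\mapsto u^{1-n}\Exp[-uX]f[X+1/u]$ deletes $-i$ from $\Omega$, up to sign, and gives zero if $-i\notin\Omega$. The deletion lowers $M$ by $|i|$. In $\F$ it is preceded by the term in $u^{-i}$ of the substitution $X\to X+(x^2-x)/u$, which removes $i$ boxes and has order at least $i$. It follows that a matrix element of $\F$, $\phi$ or any $\Phi_a$ lowers $M$ by at most twice its order.

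Moreover, modulo $x$, the operator $\Phi_0\equiv\F\phi$ shifts $\Omega$ and then deletes $0$. This replaces $\Omega^*$ by $\Omega^*+1$. An unsloped outer edge of order zero with an excited end therefore raises $M$ by at least one. The total change of $M$ along the outer path is at most $2o_2$, so there are at most $2o_1+2o_2$ such edges. Every other outer edge with an excited end is sloped, or is one of at most $o_1$ edges of positive order. Together with (\ref{budget}) this proves (\ref{peierls}).

In each of the $k$ large triangles, consider the lattice lines parallel to either radial side. A line that contains an excited vertex also contains a sloped edge or an excited outer vertex. There are at most ${\cal N}$ such lines in each direction, and hence at most $k{\cal N}^2$ excited vertices in all.

Divide $\tau$ by $1+x$, so that unexcited cells have weight one. The weight of a configuration then factorises over the connected components of the excited set. Thus (\ref{cluster}) applies, and $\zeta(U)$ has order at least $\epsilon_k\sqrt{|U|/k}$. So does $\psi(U)$, because the square root is subadditive. The same holds for $Z_G$, whose configurations are among those of $Z^\Psi$.

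The two expansions have the same terms except for sets $U$ that meet the outer path. Modulo a fixed power of $x$, only sets of bounded size matter. For large $L$ each of them lies along a side of the path, at a bend, or at an end. Their contributions are invariant under translation along a side, and do not depend on $k$. Hence, for fixed $\ell$, any finite range of $k$ and all large $L$,
\begin{equation}
 \fl \log\frac{Z_G}{Z^\Psi}\equiv\left\{\begin{array}{ll}k(\theta_1L+\theta_0)&\mbox{for a cone}\\
 k(\theta_1L+\theta_0)+\theta'&\mbox{for a wedge}\end{array}\right.\qquad({\rm mod}\ x^{\ell/2})\,, \label{compare}
\end{equation}
with $\theta_0$, $\theta_1$ and $\theta'$ independent of $k$ and $L$.

\section{Results}

Write $[a]=\prod_{j\ge0}(1-x^{12j+a})$. The cone factor (\ref{Ik}) and the corner factor (\ref{Jk}) are
\begin{equation}
 \fl I_k=\prod_{j=1}^\infty(1-x^{jk-1})(1-x^{jk+1})\,,\qquad
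 J_k=\prod_{j=1}^\infty\frac{[2jk+5]\,[2jk+7]}{[2jk+11]\,[2jk+13]}\,.
\end{equation}
We also define
\begin{eqnarray}
 {\rm e}^{f_{\rm b}}=-\frac1x\prod_{j=1}^\infty\frac{(1-x^{6j-3})(1-x^{6j-2})^2(1-x^{6j-1})}{(1-x^{6j-5})(1-x^{6j-4})(1-x^{6j})(1-x^{6j+1})}\,,\\
 {\rm e}^{f_{\rm s}/2}=\frac{[1][6][7][8]}{[3][4][5][10]}\,,\qquad{\rm e}^{f_{\rm e}}=q\,I_6\,{\rm e}^{-f_{\rm b}}\,.
\end{eqnarray}
The first two are the expressions of \cite{Baxter86} and \cite{Jacobsen}. Our main result is the following.

\medskip\noindent{\bf Theorem.} {\em For every triangulated surface $\cS$, of Euler characteristic $\chi$, the subdivision $\cS_L$ with $|V|$ vertices and $N_{\rm b}$ boundary edges satisfies
\begin{equation}
 \fl P_{\cS_L}(q)={\rm e}^{|V|f_{\rm b}+N_{\rm b}f_{\rm s}/2+\chi f_{\rm e}}
 \prod_{v\ {\rm interior}}\frac{I_{k_v}}{I_6}\prod_{v\ {\rm boundary}}\frac{J_{k_v}}{J_3}\
 \Big(1+O\big(x^{\lfloor L/40\rfloor}\big)\Big) \label{main}
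\end{equation}
as a series in $x$. Let $\Delta$ bound the degrees of all the $\cS_L$. For fixed complex $q$ with $|q|>8\Delta$, and $|x|<1$, the last factor tends to $1$ exponentially fast in $L$.}

\subsection{Identification of the constants}

Cones and wedges are themselves subdivided surfaces, so (\ref{additive}) applies to them. We equate it with the value given by (\ref{height}), (\ref{exact}) and (\ref{compare}). Put $\Theta=\log\Lambda_L+\theta_1L+\theta_0-AL^2-A'L-b_2$. For all large $L$, modulo $x^{\ell/2}$,
\begin{eqnarray}
 \fl a_k\equiv\log\big((1+y)^2I_k\big)+k\Theta\,,\label{ak}\\
 \fl b_k\equiv\log\big((1+y)^2J_k\big)+k\Theta+L\big(\log(\nu_0\nu_1/\kappa_1)-2A'\big)+\theta'+b_2-2b_1\,.\label{bk}
\end{eqnarray}
Since $a_6\equiv0$, equation (\ref{ak}) gives $-6\Theta\equiv\log((1+y)^2I_6)$. In particular $\Theta$ does not depend on $L$, which forces $2A\equiv\log\kappa_2$. Equation (\ref{bk}) then forces $2A'\equiv\log(\nu_0\nu_1/\kappa_1)$. Using also $b_3\equiv0$, we find
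\[
 a_k\equiv\log(I_k/I_6)+(k-6)\Theta\,,\qquad b_k\equiv\log(J_k/J_3)+(k-3)\Theta\,.
\]

Insert these values in (\ref{additive}) for a general $\cS$. By Euler's relation the coefficients of $\Theta$ add up to $-6\chi$, and $N_{\rm t}=2|V|-N_{\rm b}-2\chi$. Expanding (\ref{kappa}) and (\ref{nu}) as products gives
\[
 \kappa_2=y\,{\rm e}^{f_{\rm b}}\,,\qquad\nu_0/\kappa_1=\nu_1/\kappa_2={\rm e}^{f_{\rm s}/2}\,.
\]
Taking $\ell=\lfloor L/20\rfloor$ we obtain (\ref{main}).

For the analytic statement we use Sokal's theorem \cite{Sokal}: all chromatic zeroes $q_i$ of a graph of maximum degree at most $\Delta$ satisfy $|q_i|<8\Delta$. Now $\log(q^{-|V|}P_G)=\sum_i\log(1-q_i/q)$, and our products converge and do not vanish for $0<|x|<1$. The logarithm of the last factor in (\ref{main}) is therefore analytic in the disc $|1/q|<1/(8\Delta)$, and is $O(L^2)$ on any smaller disc. It vanishes to order $\lfloor L/40\rfloor$ at the centre. The Schwarz lemma completes the proof.

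\subsection{Corners and cone points}

The Euler term in (\ref{main}) can be distributed over the vertices in proportion to their curvature. The free energies of a corner of angle $k\pi/3$ and of a cone point of degree $k$ are then
\begin{equation}
 \fl f_{\rm c}^{(k)}=\log\frac{J_k}{J_3}+\frac{3-k}6f_{\rm e}\,,\qquad
 f_{\rm cone}^{(k)}=\log\frac{I_k}{I_6}+\frac{6-k}6f_{\rm e}\,. \label{fk}
\end{equation}

A parallelogram with $m\times n$ vertices has $N_{\rm b}=2(m+n)-4$. From (\ref{Jk}) one finds $J_1J_2/J_3^2=[7][9]^3[11]$. The factor independent of $m$ and $n$ is thus
\[
 {\rm e}^{f_{\rm e}-2f_{\rm s}}\left(\frac{J_1J_2}{J_3^2}\right)^2
 =\frac{[2][3]^3[4]^2[5]^4[7][9]^5[10]^2[11]^2[12]}{[1][6]^3[8]^3}\,.
\]
This is the product that was matched to 40 terms of the series in \cite{Jacobsen}.

The re-entrant corners are $k=4$ and $k=5$. When $J_k/J_3$ is written as $\prod_j(1-x^j)^{\alpha_j}$, formula (\ref{Jk}) shows that the exponents have period $24$ and $60$ in these two cases. For a slit, $k=6$, they are unbounded. The period $12$ seen in \cite{Jacobsen} is therefore special to convex domains.

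As an example without boundary, let $\cS$ be the icosahedron. Then $\cS_L$ is the geodesic sphere with $10L^2+2$ vertices, and for $|q|>48$
\begin{equation}
 \fl \lim_{L\to\infty}{\rm e}^{-10L^2f_{\rm b}}P_{\cS_L}(q)
 =q^2\prod_{j=1}^\infty\frac{\big(1+(q-2)x^{5j}+x^{10j}\big)^{12}}{\big(1+(q-2)x^{6j}+x^{12j}\big)^{10}}\,.
\end{equation}

\subsection{Limits $q\to0$ and $q\to4$}

The functions (\ref{fk}) are analytic for $|x|<1$. Put $x=\pm{\rm e}^{-\epsilon}$ and expand $\log I_k$ and $\log J_k$ as in the definition of $\Exp$. After multiplication by $\epsilon$, the $j$th terms are $O(j^{-2})$ uniformly in $\epsilon$, so we may let $\epsilon\to0$ term by term.

For $x\to1$ this gives $\epsilon\log I_k\to-\pi^2/(3k)$ and $\epsilon\log J_k\to-\pi^2/(12k)$. For $x\to-1$ it gives $\epsilon\log J_k\to\pi^2/(24k)$, while $\epsilon\log I_k$ tends to $\pi^2/(6k)$ for even $k$ and to $-\pi^2/(12k)$ for odd $k$. In both limits $f_{\rm e}-\log I_6=O(|\log\epsilon|)$. Hence, as $q\to0^-$,
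\begin{equation}
 \fl \epsilon f_{\rm c}^{(k)}\to-\frac{\pi^2}{36}\left(\frac3k-\frac k3\right),\qquad
 \epsilon f_{\rm cone}^{(k)}\to-\frac{\pi^2}{18}\left(\frac6k-\frac k6\right),
\end{equation}
and as $q\to4^+$,
\begin{equation}
 \fl \epsilon f_{\rm c}^{(k)}\to\frac{\pi^2}{72}\left(\frac3k-\frac k3\right),\qquad
 \epsilon f_{\rm cone}^{(k)}\to\frac{\pi^2}{36}\left(\frac6k-\frac k6\right)-\frac{\pi^2}{4k}\,{\bf 1}_{k\ {\rm odd}}\,. \label{four}
\end{equation}

For an angle $\vartheta$, a central charge $c$ and a length scale $\xi$, Cardy and Peschel \cite{CP} predict $\frac c{24}(\frac\pi\vartheta-\frac\vartheta\pi)\log\xi$ at a corner and $\frac c{12}(\frac{2\pi}\vartheta-\frac\vartheta{2\pi})\log\xi$ at a cone point. Our limits have exactly this form, with $c\log\xi$ replaced by $-2\pi^2/(3\epsilon)$ at $q=0$ and by $\pi^2/(3\epsilon)$ at $q=4$. The only exception is the last term of (\ref{four}).

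\section{Discussion}

We have obtained the constant term in the free energy of the triangular-lattice colouring problem on any subdivided surface. It is governed by the two functions $I_k$ and $J_k$, which are a trace and a boundary-state overlap in one Fock space. The link with the lattice rests on the finite-size identities (\ref{exact}) and on the estimate (\ref{peierls}).

The products converge for all $q$ outside $[0,4]$, but we have proved that they describe the limit $L\to\infty$ only for $|q|>8\Delta$. The limits $q\to0$ and $q\to4$ are accordingly statements about the analytic continuation of the large-$q$ free energies. It would be desirable to prove convergence for all real $q>4$.

The extra term in (\ref{four}) has a plausible origin. The two orientations of triangles are exchanged on going around a vertex of odd degree, so such a vertex should act as a twist field in the critical theory. We have not attempted to prove this interpretation.

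Finally, the relations (\ref{R2})--(\ref{R0}) express the integrability of the model, and we do not expect an analogue for the square lattice at general $q$. A more promising extension is to boundaries with a restricted set of colours, for which the task would be to find the state replacing ${\cal B}$.

\end{document}
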